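# A short proof of the Ferrand–Obata theorem for rank one parabolic geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frances proved that a connected regular Cartan geometry modelled on the boundary $X$ of a hyperbolic space, whose automorphism group acts nonproperly, is isomorphic to $X$ or to $X$ minus a point. We give a short proof that treats all models, and the compact and noncompact cases, together. One identity in the Lie algebra turns any nonproper sequence of automorphisms into a sequence of pure contractions. These contractions embed the punctured sphere in the manifold, and a Lipschitz estimate deals with the puncture.

## 1. Introduction

Let $X$ be the boundary sphere of a hyperbolic space $\mathbf H^d_{\mathbb K}$, where $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$. Let $G$ be a Lie group with a homomorphism to $\mathrm{Isom}(\mathbf H^d_{\mathbb K})$ that has finite kernel and open image. This covers the full isometry group as well as $SO(1,d)$, $SU(1,d)$, $Sp(1,d)$ and $F_4^{-20}$. Write $X=G/P$, where $P$ is the stabilizer of a point $o$.

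A *Cartan geometry* modelled on $X$ is a principal $P$-bundle $\pi:B\to M$ with a $\mathfrak g$-valued one-form $\omega$. The form is an isomorphism on each tangent space, satisfies $R_p^*\omega=\mathrm{Ad}(p^{-1})\omega$, and reproduces the generators of the $P$-action. The model is $G\to X$ with the Maurer–Cartan form $\omega_G$.

A *morphism* of Cartan geometries is a $P$-equivariant map $f$ of the bundles that preserves the forms. It induces a local diffeomorphism $\bar f$ of the bases. A $C^1$ morphism is smooth, because $df$ is a smooth function of the point and its image. The automorphism group *acts properly* on $M$ if, for each compact $K\subset M$, the set $\{\bar f:\bar f(K)\cap K\neq\emptyset\}$ has compact closure in $\mathrm{Homeo}(M)$ for the compact-open topology. Regularity is a condition on the curvature, recalled in §2.

**Theorem (Frances [Fr]).** *Let $(M,B,\omega)$ be a regular Cartan geometry modelled on $X$, with $M$ connected and $\dim X\ge2$. Suppose that its automorphism group does not act properly on $M$. Then the geometry is isomorphic to $X$ if $M$ is compact, and to $X$ minus a point otherwise.*

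The arXiv version of [Fr] nominally allows $X$ to be a circle. The statement is false in that case (see §6), so the condition $\dim X\geq 2$ is necessary.

### Previous proofs

The conformal case is due to Obata [O] and Ferrand [Fe1, Fe2], whose proofs in general use quasiconformal analysis. Schoen [Sc] proved the conformal and CR cases using elliptic and subelliptic equations. Kloeckner and Minerbe [KM] gave a short geometric proof for compact CR manifolds. Ivanov and Vassilev [IV] treated connected groups acting on compact quaternionic contact manifolds.

To my knowledge, Frances's is the only previous proof of the general theorem. The later work of Frances and Melnick [FM] on arbitrary parabolic geometries imports its rank one analysis from [Fr].

### What is new

The contribution is the proof. Its main new step is Proposition 3, which reduces an arbitrary unbounded holonomy sequence to a sequence of dilations by moving along one explicit path. We also prove injectivity of the resulting chart directly, so that no quotient manifold ever appears. The table compares the argument with the arXiv version of [Fr].

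| Ingredient of [Fr] | Here |
|---|---|
| The space of geodesic segments, its length estimates, the three-case analysis of its dynamics, and their transfer to $M$ (§§2, 4) | Lemma 2 and Proposition 3 |
| Closedness of the automorphism group in $\mathrm{Homeo}(M)$, and transfer of equicontinuity (§5) | Not needed |
| A flat open set, its universal cover, its identification with a quotient of the punctured sphere, and a separate argument for Kleinian manifolds (§6) | Proposition 4 |
| Cauchy boundaries, regular boundary points, and rigidity of embeddings of quotients (§7) | Proposition 5 |

Several ideas are borrowed. Holonomy sequences, the use of a Riemannian metric on $B$, the contraction of curvature, and the plan of finding a large flat open set and then examining its boundary all come from [Fr]. Changing a holonomy sequence by moving its base points is related to the vertical and transverse perturbations of [FM, §2]. Shortening a path by multiplying it by a path in $P$ is used in both papers. Much more general extension problems than Proposition 5 are studied in [Fr2]. No result of these papers is used below.

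## 2. Standard facts

Throughout, *bounded* means relatively compact, and paths are piecewise smooth.

### The group

Fix $\nu\in X\setminus\{o\}$. Let $a^t=e^{tE}$ be the group of transvections along the geodesic of $\mathbf H^d_{\mathbb K}$ with endpoints $\nu$ and $o$. With $E$ suitably normalized, the root space, Langlands and Bruhat decompositions [Kn, Chapters VI–VII] read as follows.

**(G1)** We have $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$, where $\mathrm{Ad}(a^t)=e^{it}$ on $\mathfrak g_i$ for $i=-2,\dots,2$, and $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2$. In constant curvature $\mathfrak g_{\pm2}=0$. The exponential maps $\mathfrak n^\pm=\mathfrak g_{\pm1}\oplus\mathfrak g_{\pm2}$ diffeomorphically onto a closed subgroup $N^\pm$.

**(G2)** We have $P=C\,\{a^t\}\,N^+$, with $C$ compact.

**(G3)** The group $N^+$ fixes $o$, and $N^-$ fixes $\nu$. The orbit maps
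$$N^+\to X\setminus\{o\},\quad n\mapsto n\nu,\qquad\qquad N^-\to X\setminus\{\nu\},\quad x\mapsto xo$$
are diffeomorphisms. Thus multiplication identifies $N^-\times P$ with the open set $G'=\{g\in G:go\neq\nu\}$. This set is the Cartan bundle of $X\setminus\{\nu\}$, and its complement is a single coset of $P$.

**(G4)** An element $\sigma\in G$ that exchanges $o$ and $\nu$ reverses the geodesic, so $\mathrm{Ad}(\sigma)E=-E$.

Choose an inner product on $\mathfrak g$ making the $\mathfrak g_i$ orthogonal. Then
$$e^{-2t}|\xi|\le|\mathrm{Ad}(a^t)\xi|\le e^{-t}|\xi|\qquad(\xi\in\mathfrak n^-,\ t\ge0).\tag{1}$$
Through $\omega$ and $\omega_G$, the inner product gives Riemannian metrics on $B$ and $G$. Morphisms preserve lengths of paths.

### Paths

The *velocity* of a path $c$ in $B$ is the $\mathfrak g$-valued function $V(c)=\omega(c')$. For paths in $G$ we use $\omega_G$. A path is determined by its starting point and its velocity. In $G$, every piecewise smooth function $[0,T]\to\mathfrak g$ is the velocity of a path starting at $e$.

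If $q$ is a path in $P$, the axioms for $\omega$ give, in both $B$ and $G$,
$$V(cq)=\mathrm{Ad}(q^{-1})V(c)+V(q).\tag{2}$$

The manifold $B$ need not be complete. However, a solution of an ordinary differential equation continues as long as it stays in a compact set. This gives the existence of short paths:

**(S)** For each bounded $S\subset B$ there is $\varepsilon>0$ such that the closed $\varepsilon$-neighbourhood of $S$ is compact. Every piecewise smooth $w:[0,T]\to\mathfrak g$ with $\int|w|\le\varepsilon$ is then the velocity of a path starting at any prescribed point of $S$.

We write $\exp(b,\xi)$ for the point at time $1$ on the path from $b$ with constant velocity $\xi$, when it exists. This defines a smooth map on an open subset of $B\times\mathfrak g$.

### Curvature

The curvature $\Omega=d\omega+\frac12[\omega,\omega]$ vanishes when one argument is vertical, and $R_p^*\Omega=\mathrm{Ad}(p^{-1})\Omega$ [Sh, Chapter 5]. It is therefore determined by the automorphism-invariant function
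$$\kappa:B\to\mathrm{Hom}(\Lambda^2\mathfrak n^-,\mathfrak g),\qquad \kappa(b)(\xi,\eta)=\Omega(\omega_b^{-1}\xi,\omega_b^{-1}\eta).$$
The geometry is *regular* if the component $\mathfrak g_i\times\mathfrak g_j\to\mathfrak g_l$ of $\kappa$ vanishes unless $l\ge i+j+1$. Replacing $b$ by $ba^t$ multiplies this component by $e^{(i+j-l)t}$. Hence regularity gives
$$|\kappa(ba^t)|\le e^{-t}|\kappa(b)|\qquad(t\ge0).\tag{3}$$

### Two classical theorems

**(A)** (van Dantzig–van der Waerden; see [KN, Chapter I, Theorem 4.7 and its proof].) Let $f_k:Y\to Y'$ be bijective isometries between connected Riemannian manifolds, not necessarily complete. If $f_k(y)$ converges for one point $y$, then a subsequence of $(f_k)$ converges locally uniformly.

**(B)** (Cartan; see [Sh, Chapter 3].) Let $\theta$ be a $\mathfrak g$-valued one-form on a vector space $W$ with $d\theta+\frac12[\theta,\theta]=0$. Then $\theta=F^*\omega_G$ for a smooth map $F:W\to G$ with $F(0)=e$.

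## 3. Nonproperness gives a pure contraction

Call a sequence $(p_k)$ in $P$ a *holonomy sequence* if there are automorphisms $f_k$ and bounded sequences $(u_k)$, $(v_k)$ in $B$ such that
$$f_k(u_k)=v_kp_k.$$
Subsequences of holonomy sequences are holonomy sequences. So is $(p_k^{-1})$, as one sees by using $f_k^{-1}$. So is $(l_kp_kl_k')$ for bounded sequences $(l_k)$, $(l_k')$ in $P$, as one sees by using $u_kl_k'$ and $v_kl_k^{-1}$.

**Lemma 1.** *If the automorphism group does not act properly, there is an unbounded holonomy sequence.*

*Proof.* There are a compact $K\subset M$ and automorphisms $f_k$, with $\bar f_k(K)\cap K\ne\emptyset$, such that $(\bar f_k)$ has no subsequence converging in $\mathrm{Homeo}(M)$. Some compact subset of $B$ projects onto $K$. We can therefore write $f_k(u_k)=v_kp_k$ with $(u_k)$ and $(v_k)$ bounded.

Suppose that $(p_k)$ is bounded. Along a subsequence, $u_k\to u$ and $f_k(u_k)\to v$. The $f_k$ are isometries, so $f_k(u)\to v$ and $f_k^{-1}(v)\to u$. By (A), along a further subsequence, $f_k$ and $f_k^{-1}$ converge locally uniformly on the components of $u$ and $v$ respectively.

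Each component of $B$ projects onto $M$. Hence $\bar f_k$ and $\bar f_k^{-1}$ converge locally uniformly on $M$. Their limits are mutually inverse, so $\bar f_k$ converges in $\mathrm{Homeo}(M)$, a contradiction. ∎

The next lemma is the algebraic identity on which the proof rests.

**Lemma 2.** *There is a map $J:N^+\setminus\{e\}\to\mathfrak n^-\setminus\{0\}$ such that*

1. *$J(n)\to0$ as $n\to\infty$;*
2. *$J(a^tna^{-t})=\mathrm{Ad}(a^t)J(n)$;*
3. *$\mathrm{Ad}(n)\big(E+J(n)\big)=-\big(E+J(n^{-1})\big)$.*

*Proof.* By (G3) there is a unique $y\in N^-$ with $yo=n^{-1}\nu$, and $y\ne e$. Put
$$J(n)=\mathrm{Ad}(y)E-E\in\mathfrak n^-.$$
This is nonzero, since otherwise $y$ would commute with $a^t$, whereas $a^tya^{-t}\to e$ as $t\to+\infty$.

If $n\to\infty$, then $n^{-1}\nu\to o$, so $y\to e$. This proves the first property. Conjugating $n$ by $a^t$ conjugates $y$ by $a^t$, which proves the second.

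Finally, let $x\in N^-$ satisfy $xo=n\nu$, so that $\mathrm{Ad}(x)E=E+J(n^{-1})$. The element $x^{-1}ny$ exchanges $o$ and $\nu$. By (G4), $\mathrm{Ad}(n)\mathrm{Ad}(y)E=-\mathrm{Ad}(x)E$, which is the third property. ∎

To motivate the next step, consider the Möbius map $z\mapsto z/(1+kz)$. Its derivative at $0$ is $1$, but at any fixed small $\varepsilon>0$ it is a strong contraction for large $k$. We make a similar change of base point in $B$. Lemma 2 ensures that the image point does not escape.

**Proposition 3.** *If there is an unbounded holonomy sequence, there is one of the form $(a^{r_k})$ with $r_k\to+\infty$.*

*Proof.* Pass to a subsequence, remove the compact factor in (G2), and invert if necessary. We may then assume that
$$f_k(u_k)=v_kp_k,\qquad p_k=a^{s_k}n_k\to\infty,\qquad s_k\ge0,\quad n_k\in N^+,$$
with $(u_k)$ and $(v_k)$ bounded. If $(n_k)$ has a bounded subsequence, remove that factor too, and we are done. So assume $n_k\to\infty$.

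Put $\xi_k=J(n_k)$ and $\eta_k=\mathrm{Ad}(a^{s_k})J(n_k^{-1})$. By Lemma 2 and (1),
$$\xi_k\to0,\qquad\eta_k\to0,\qquad \mathrm{Ad}(p_k)(E+\xi_k)=-(E+\eta_k).\tag{4}$$
Let $\varepsilon$ be given by (S) for the set of all $u_k$ and $v_k$. Discarding finitely many terms, assume $|\xi_k|,|\eta_k|<\varepsilon$. Since $\xi_k\neq0$, (1) provides numbers $t_k>0$, tending to $+\infty$, such that
$$|\mathrm{Ad}(a^{-t_k})\xi_k|=\varepsilon.$$
The elements $n_k'=a^{-t_k}n_ka^{t_k}$ satisfy $|J(n_k')|=\varepsilon$. By the first property in Lemma 2, the sequence $(n_k')$ is bounded.

Again by (1),
$$\int_0^{t_k}|\mathrm{Ad}(a^{-t})\xi_k|\,dt\le\int_0^{t_k}e^{t-t_k}\varepsilon\,dt\le\varepsilon.$$
So there is a path $c_k:[0,t_k]\to B$ from $u_k$ with velocity $-\mathrm{Ad}(a^{-t})\xi_k$, and its length is at most $\varepsilon$. Using (2) and (4), we compute successively:
$$
\begin{array}{l|l}
\text{path}&\text{velocity}\\ \hline
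f_k(c_k(t))&-\mathrm{Ad}(a^{-t})\xi_k\\
f_k(c_k(t))\,a^{-t}&-(E+\xi_k)\\
f_k(c_k(t))\,a^{-t}p_k^{-1}&E+\eta_k\\
d_k(t):=f_k(c_k(t))\,a^{-t}p_k^{-1}a^{-t}&\mathrm{Ad}(a^t)\eta_k
\end{array}
$$
The path $d_k$ starts at $v_k$, and by (1) its length is at most $|\eta_k|<\varepsilon$. Thus the sequences $(c_k(t_k))$ and $(d_k(t_k))$ are both bounded. Moreover,
$$f_k(c_k(t_k))=d_k(t_k)\,a^{t_k}p_ka^{t_k}=d_k(t_k)\,a^{s_k+2t_k}n_k'.$$
Removing the bounded factor $n_k'$ proves the proposition, with $r_k=s_k+2t_k$. ∎

## 4. A pure contraction embeds the punctured sphere

**Proposition 4.** *Suppose that the geometry is regular and that $a_k=a^{r_k}$ is a holonomy sequence with $r_k\to+\infty$. Then there is an injective morphism $\Phi:G'\to B$.*

*Proof.* Passing to a subsequence, we have $f_k(u_k)=v_ka_k$ with $u_k\to u$ and $v_k\to v$. The diffeomorphism
$$T_k:B\to B,\qquad T_k(b)=f_k(b)a_k^{-1},$$
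sends $u_k$ to $v_k$ and transforms velocities by $\mathrm{Ad}(a_k)$. We show that the formula
$$\Phi(e^\xi p)=\exp(u,\xi)\,p\qquad(\xi\in\mathfrak n^-,\ p\in P)$$
defines the required map.

*Step 1: $\exp(u,\xi)$ exists for every $\xi\in\mathfrak n^-$.* For large $k$, choose paths $c_k:[0,1]\to B$ from $u_k$ to $u$ with lengths tending to $0$. Let $\gamma_k:[0,2]\to G$ start at $e$, with velocity $V(c_k)$ on $[0,1]$ and constant velocity $\xi$ on $[1,2]$.

The paths $\gamma_k$ have bounded lengths and converge uniformly to a path in $N^-$. For large $k$ they therefore lie in a fixed compact subset of $G'\cong N^-\times P$. Write $\gamma_k=x_kq_k$, where $x_k$ and $q_k$ are paths from $e$ in $N^-$ and $P$. The projection to $N^-$ has bounded derivative on that compact set, so the $x_k$ have bounded lengths.

By (1), $\int|\mathrm{Ad}(a_k)V(x_k)|\to0$. By (S), for large $k$ there is a path from $v_k$ with velocity $\mathrm{Ad}(a_k)V(x_k)$. Its preimage $h_k$ under $T_k$ starts at $u_k$ and has velocity $V(x_k)$. By (2), the path $h_kq_k$ has velocity $V(\gamma_k)$. It therefore coincides with $c_k$ on $[0,1]$. On $[1,2]$ it is a path from $u$ with constant velocity $\xi$, as required.

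The domain of $\exp$ is open. Consequently, for every convergent sequence $(\xi_k)$ in $\mathfrak n^-$ and all large $k$,
$$f_k\big(\exp(u_k,\xi_k)\big)=\exp\big(v_k,\mathrm{Ad}(a_k)\xi_k\big)\,a_k,\qquad\text{where }\mathrm{Ad}(a_k)\xi_k\to0.\tag{5}$$

*Step 2: $\Phi$ is a morphism.* Define $\psi:\mathfrak n^-\to B$ by $\psi(\xi)=\exp(u,\xi)$. By (5), (3) and the invariance of $\kappa$,
$$|\kappa(\exp(u_k,\xi))|\le e^{-r_k}\,\big|\kappa\big(\exp(v_k,\mathrm{Ad}(a_k)\xi)\big)\big|\longrightarrow0.$$
Hence the curvature vanishes along $\psi$. By (B), $\psi^*\omega=F^*\omega_G$ for a map $F:\mathfrak n^-\to G$ with $F(0)=e$.

The path $t\mapsto\psi(t\xi)$ has constant velocity $\xi$. So does $t\mapsto F(t\xi)$, and therefore $F(\xi)=e^\xi$. Thus $\Phi$ preserves the velocities of paths in $N^-$. It is $P$-equivariant by definition, so by (2) it preserves the velocities of all paths in $G'$.

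*Step 3: $\Phi$ is injective.* Consider the map
$$\Psi(b,\xi)=(b,\pi\exp(b,\xi))$$
from an open subset of $B\times\mathfrak n^-$ to $B\times M$. It is a local diffeomorphism at every point $(u,\xi)$, by Step 2. It is also a local diffeomorphism at $(v,0)$, because $\mathfrak g=\mathfrak n^-\oplus\mathfrak p$.

Suppose that $\pi\psi(\xi)=\pi\psi(\eta)=z$. Apply the local inverses of $\Psi$ near $(u,\xi)$ and $(u,\eta)$ to the points $(u_k,z)$. This gives $\xi_k\to\xi$ and $\eta_k\to\eta$ with
$$\pi\exp(u_k,\xi_k)=z=\pi\exp(u_k,\eta_k).$$
By (5),
$$\Psi(v_k,\mathrm{Ad}(a_k)\xi_k)=\Psi(v_k,\mathrm{Ad}(a_k)\eta_k).$$
Both arguments tend to $(v,0)$, near which $\Psi$ is injective. Hence $\xi_k=\eta_k$ for large $k$, and $\xi=\eta$. So $\bar\Phi$ is injective, and by equivariance so is $\Phi$. ∎

## 5. The puncture

**Proposition 5.** *Let $\dim X\ge2$ and let $M$ be connected. An injective morphism $\Phi:G'\to B$ is either an isomorphism or the restriction of an isomorphism $G\to B$.*

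*Proof.* Suppose that $\Phi$ is not onto. Its image is open and is a union of fibres. Take a path in $M$ from $\bar\Phi(o)$ to a point outside the image of $\bar\Phi$, stop it at its first exit, and lift it. We obtain $c:[0,1]\to B$ with
$$c(0)=\Phi(e),\qquad c([0,1))\subset\Phi(G'),\qquad b_0:=c(1)\notin\Phi(G').$$
Let $\gamma:[0,1]\to G$ be the path from $e$ with the same velocity as $c$. By uniqueness, $\gamma=\Phi^{-1}\circ c$ on $[0,1)$. The endpoint $g_0=\gamma(1)$ is not in $G'$, since otherwise $b_0=\Phi(g_0)$. Thus $G\setminus G'=g_0P$. Extend $\Phi$ to an injective equivariant map on $G$ by setting
$$\Phi(g_0p)=b_0p.$$

*The extension is continuous.* The closed submanifold $g_0P$ has codimension $\dim X\ge2$. By general position, a path in $G$ with endpoints in $G'$ can be moved off $g_0P$, keeping its endpoints and changing its length arbitrarily little. So $\Phi|_{G'}$ is $1$-Lipschitz for the distance of $G$. Applying this to $g$ and $\gamma(t)$ and letting $t\to1$, we get
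$$\operatorname{dist}(\Phi(g),b_0)\le\operatorname{dist}(g,g_0)\qquad(g\in G').$$
The restriction of $\Phi$ to $g_0P$ is also continuous. Hence $\Phi$ is continuous at $g_0$, and by equivariance at every point of $g_0P$.

*The extension is a morphism.* On $G'$, the differential of $\Phi$ is
$$D(g)=\omega_{\Phi(g)}^{-1}\circ(\omega_G)_g,$$
and this expression is continuous on all of $G$. Work in small charts in which $g_0P$ is a linear subspace. The identity
$$\Phi(y)-\Phi(x)=\int_0^1D\big(x+t(y-x)\big)(y-x)\,dt$$
holds for segments that miss the subspace. Such segments are dense, so it holds for all segments. Therefore $\Phi$ is $C^1$ with differential $D$, and it is a morphism.

Now $\bar\Phi:X\to M$ is an injective local diffeomorphism. Its image is open and compact, so it is all of $M$. Hence $\Phi$ is an isomorphism. ∎

**Proof of the Theorem.** Lemma 1 and Proposition 3 give a holonomy sequence $(a^{r_k})$ with $r_k\to+\infty$. Proposition 4 gives an injective morphism $G'\to B$. By Proposition 5, the geometry is isomorphic to $X$ or to $X\setminus\{\nu\}$. The first is compact and the second is not. ∎

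## 6. The hypotheses

**Regularity** is used only through inequality (3). When $\mathfrak g_{\pm2}=0$, that inequality holds for every Cartan connection. For the real hyperbolic models, the proof therefore needs no curvature assumption, not even vanishing torsion.

**The condition $\dim X\ge2$** is used only in Proposition 5, and it cannot be dropped. Let $X$ be the circle $\partial\mathbf H^2_{\mathbb R}$ or $\partial\mathbf H^1_{\mathbb C}$. Let $M$ be its connected double cover with the pulled-back geometry, which is flat and hence regular. The flow $a^t$ lifts to automorphisms of $M$. For $t>0$ they have exactly four fixed points, two of them attracting, so the action is not proper. The automorphisms of $X$ are projective transformations, and a nontrivial one has at most two fixed points. Thus $M$ is compact but not isomorphic to $X$.
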